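\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
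\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\bA}{\mathbf A}
\newcommand{\rU}{\mathrm U}
\newcommand{\Cl}{\mathrm{Cl}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Verma modules and Miura modules of finite $W$-superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the modules of a finite $W$-superalgebra that come from the Miura transform with the parabolic Verma modules having the same top. For any basic classical Lie superalgebra, any even nilpotent element and any good grading, the two modules carry canonical filtrations with isomorphic layers. We compute the determinant of the canonical map between them and deduce a necessary and sufficient condition for isomorphism. In type A, this lifts the character identities of Brundan--Kleshchev, Lu--Peng and Cheng--Wang to modules, and determines exactly when a Verma module is the tensor product of the Verma modules of its columns.
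\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The finite $W$-algebras of Kostant and Premet \cite{Ko78,Pr02}, and their super analogues, have two basic families of modules with a highest weight. Induction inside the $W$-algebra gives the Verma modules \cite{BGK08}. One can also take a Verma module over the degree zero part of a good grading and pull it back along the Miura transform; we call the result a \emph{Miura module}. The first family has a universal property, while the second is given by explicit formulas.

In type A the two families are related by a character identity. Here the algebra $W(\pi)$ is attached to a pyramid $\pi$ and is a truncated shifted super Yangian \cite{BK06,Pe21}. Its Verma modules $\cM(\bA)$ are labelled by $\pi$-tableaux. If $\bA_1,\dots,\bA_\ell$ are the columns of $\bA$, the corresponding Miura module is $\cM(\bA_1)\boxtimes\cdots\boxtimes\cM(\bA_\ell)$. Lu and Peng \cite[Thm.~C(2), Cor.~5.7]{LP26} computed the Gelfand--Tsetlin character of $\cM(\bA)$ and obtained
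\begin{equation}\label{eq:LP}
\ch\cM(\bA)=\ch\big(\cM(\bA_1)\boxtimes\cdots\boxtimes\cM(\bA_\ell)\big).
\end{equation}
The non-super case is due to Brundan and Kleshchev \cite[Cor.~6.3]{BK08}. Cheng and Wang \cite[Thm.~C]{CW26} deduced a parabolic version, on which their formula for irreducible characters rests. Lu and Peng also showed that the two modules in \eqref{eq:LP} are isomorphic if no two entries of $\bA$ differ by an integer \cite[Lem.~5.14]{LP26}.

These proofs use the Yangian presentation and are confined to type A. In this article we remove that restriction and pass from characters to modules. In particular, we replace the genericity assumption by a necessary and sufficient condition.

We need some notation; see Sections \ref{sec:W} and \ref{sec:modules} for details. Let $\g=\bigoplus_j\g(j)$ be a basic classical Lie superalgebra with a good grading for an even nilpotent element $e$, and let $W$ be the finite $W$-superalgebra. The Miura transform maps $W$ to $\cA\otimes\rU(\g(0))$, where $\cA$ is the Weyl--Clifford algebra of $\g(-1)$. A semisimple element $\theta\in\g(0)$ that commutes with $e$ and has integer eigenvalues gives a second grading, and hence a notion of highest weight. Let $\fl$ be the centralizer of $\theta$ and put $\fk=\fl(0)$. Every finite dimensional module $V$ over $\cA_\fl\otimes\rU(\fk)$ is the top of a Miura module $\cN(V)$ and of a parabolic Verma module $\cM(V)$. There is a canonical homomorphism
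\[
\varphi=\bigoplus_{n\ge0}\varphi_n:\cM(V)\longrightarrow\cN(V),
\]
where $n$ is the depth below the top. We do not assume that $e$ is principal in $\fl$, nor that $V$ is simple or typical.

\begin{alphatheorem}[Theorem \ref{thm:filtration}]\label{thm:A}
There are canonical filtrations by $W$-submodules
\[
\cM(V)=F^0\supset F^1\supset\cdots,\qquad 0=F_{-1}\subset F_0\subset F_1\subset\cdots\subset\cN(V),
\]
finite in each depth, such that $F^i/F^{i+1}\cong F_i/F_{i-1}$ for all $i\ge0$.
\end{alphatheorem}

Theorem \ref{thm:A} contains \eqref{eq:LP} and its parabolic version. Our main result measures the failure of $\varphi$ to be bijective. Let $E_b$ be the $(-b)$-eigenspace of $\ad\theta$ on $\bigoplus_{j>0}\g(j)$, let $\psi^r$ be the Adams operations on $\fk$-modules, and put $P(n)=\dim\cN(V)_n/\dim V$. For a $\fk$-module $E$, let $D_V(E)$ be the determinant of the difference between the ($\rho$-shifted) Casimir operators of $V$ and of $V\otimes E$. Let $d_V(E)$ be the multiplicity of $0$ as an eigenvalue of this difference.

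\begin{alphatheorem}[Theorem \ref{thm:det}, Corollary \ref{cor:criterion}]\label{thm:B}
As $V$ is twisted by the multiples of $\theta$, we have, up to a non-zero constant,
\[
\det\varphi_n=\prod_{b,r\ge1}D_V(\psi^rE_b)^{P(n-rb)}.
\]
The graded modules $\cM(V)$ and $\cN(V)$ are isomorphic if and only if $\sum_{rb=n}d_V(\psi^rE_b)=0$ for all $n\ge1$.
\end{alphatheorem}

When $\fk$ is purely even, the formula becomes a product over roots (Corollary \ref{cor:roots}). In type A the criterion can be read off from the tableau. For a box $x$, write $a_x$ for its entry and $s_x=\pm1$ for its parity.

\begin{alphatheorem}[Theorem \ref{thm:typeA}]\label{thm:C}
We have $\cM(\bA)\cong\cM(\bA_1)\boxtimes\cdots\boxtimes\cM(\bA_\ell)$ if and only if the following hold whenever a box $x$ lies strictly above and strictly to the right of a box $y$:
\begin{enumerate}
\item if $s_x\ne s_y$, then $a_x\ne a_y$;
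\item if $s_x=s_y$, then $s_x(a_x-a_y)\notin\Z_{>0}$.
\end{enumerate}
\end{alphatheorem}

Theorem \ref{thm:typeA} also treats the standard modules of all the parabolic categories attached to $\pi$, and all ways of cutting $\pi$ vertically. We do not treat the strange Lie superalgebras, and we do not determine the individual layers in Theorem \ref{thm:A}.

Several earlier ideas enter the proofs. Deformation to generic weights is used for \eqref{eq:LP} in \cite{LP26}, and the filtrations are built by Jantzen's method. Determinants of maps from Verma modules to free field modules were found for the Virasoro and affine algebras in \cite{TK86,Fr92}. In the spirit of those works, we factor a pairing of Shapovalov type through $\cN(V)$ and compare degrees. The determinant of that pairing is an auxiliary step (Proposition \ref{prop:pairing}). For $e=0$ such determinants go back to \cite{Ja77,OY18}, and for $e$ principal in a Levi subalgebra of a Lie algebra the answer was predicted by de Vos and van Driel \cite{VD95}. We compute it with the BRST complex, as in \cite{KW04,BGK08}, applied to modules of the kind occurring in Losev's equivalence \cite{Lo12}. The remaining ingredients are Kostant's Laplacian \cite{Ko61} and the algebraic identity behind Ray--Singer torsion \cite{RS71}.

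Section \ref{sec:W} recalls finite $W$-superalgebras and their generators. In Section \ref{sec:modules} we define the two families of modules, find the leading term of $\det\varphi_n$ and prove Theorem \ref{thm:A}. Theorem \ref{thm:B} is proved in Section \ref{sec:det} and specialized to type A in Section \ref{sec:A}. Appendix \ref{sec:app} contains the proof of Proposition \ref{prop:pairing}.

\section{Finite $W$-superalgebras}\label{sec:W}

This section fixes the notation and records the PBW theorem in the form we need. The ground field is $\C$. Brackets, tensor products, and symmetric and exterior powers are taken in the super sense. Dimensions and determinants are the ordinary ones. The symbol $\doteq$ means equality up to a non-zero constant.

\subsection{Definition}
Let $\g$ be a reductive Lie algebra, $\gl_{M|N}$, or a basic classical Lie superalgebra, with an even non-degenerate invariant supersymmetric form $(\cdot,\cdot)$. Let $e,h\in\g_{\bar0}$ be such that the eigenspaces $\g(j)$ of $\ad h$ form a good $\Z$-grading for $e$. This means that $e\in\g(2)$, and that $\ad e:\g(j)\to\g(j+2)$ is injective for $j\le-1$ and surjective for $j\ge-1$. Put
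\[
\fm=\g(<0),\qquad \fp=\g(\ge0),\qquad \chi=(e,\cdot).
\]
The centralizer $\g^e$ lies in $\fp$.

Let $\cA$ be the quotient of $\rU(\fm)$ by the relations $a=-\chi(a)$ for $a\in\g(\le-2)$, and write $\bar a$ for the image of $a\in\fm$. Then $\cA$ is the Weyl--Clifford algebra on a copy $\bar\g(-1)$ of $\g(-1)$. Set
\[
\cU=\cA\otimes\rU(\g),\qquad \cP=\cA\otimes\rU(\fp),\qquad \cH=\cA\otimes\rU(\g(0)).
\]
The map $\delta(a)=\bar a\otimes1+1\otimes a$ is a Lie homomorphism $\fm\to\cU$, and $\fm$ will always act on $\cU$-modules through $\delta$. We have $\cU=\cP\oplus\cU\delta(\fm)$. The \emph{finite $W$-superalgebra} is the subalgebra
\[
W=\{w\in\cP\mid \delta(\fm)w\subset\cU\delta(\fm)\}.
\]
Since $\cU/\cU\delta(\fm)\cong\rU(\g)\otimes_{\rU(\g(\le-2))}\C_\chi$, this is the definition of \cite{GG02}. For even gradings $\cA=\C$, and it is the definition used in \cite{LP26}. The projection $\fp\to\g(0)$ gives the \emph{Miura transform} $\mu:W\to\cH$.

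Fix an even element $\theta\in\g^e\cap\g(0)$ such that $\ad\theta$ is diagonalizable with integer eigenvalues. It grades all the algebras above. For a $\theta$-graded space $E$, let $E^+,E^0,E^-$ be its parts of positive, zero and negative degree. We write $E_n$ for the part of degree $-n$ and say that it has \emph{depth} $n$. Put $\fl=\g^0$ and $\fk=\fl(0)$. The algebras $\cA_\fl$, $\cU_\fl$, $\cP_\fl$ and $\cH_\fl=\cA_\fl\otimes\rU(\fk)$ are defined with $\fl$ in place of $\g$.

\subsection{Generators}
Put $\hat\g=\bar\g(-1)\oplus\g$ and $\hat\fp=\bar\g(-1)\oplus\fp$. Give $\bar\g(-1)$ grade $-1$, and extend $\chi$ by zero to it. We use two filtrations on $\cU$. For $x\in\hat\g$ of grade $j$:
\begin{itemize}
\item in the \emph{Kazhdan filtration}, $x$ has degree $j+2$;
\item in the \emph{Heisenberg filtration}, $x-\chi(x)$ has degree $j+1$.
\end{itemize}
The associated graded algebra for the first is the Poisson algebra $S(\hat\g)$. For the second, it is generated by $\hat\g$ with relations $[x,y]=\omega(x,y)$, where
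\[
\omega(x,y)=\chi([x,y]),\quad \omega(\bar a,\bar b)=-\chi([a,b]),\quad \omega(\bar a,x)=0\qquad(x,y\in\g,\ a,b\in\g(-1)).
\]
The radical of $\omega$ is $\g^e$. Because the grading is good, the symbols of $\delta(\fm)$ form a Lagrangian subspace of $\hat\g/\g^e$, and $a\mapsto\omega(\delta(a),\cdot)$ identifies $\fm$ with $(\hat\fp/\g^e)^*$.

Fix a basis of $\g^e$ that is homogeneous for the parity and for both gradings. The next lemma is standard. We include a proof because both filtrations are needed.

\begin{lem}\label{lem:PBW}
For each basis vector $x\in\g^e(j)$ there is $\Theta(x)\in W$, of the same parity and $\theta$-degree as $x$, with Kazhdan degree at most $j+2$ and Heisenberg symbol $x$. The supermonomials in the $\Theta(x)$, in any fixed order, form a basis of $W$.
\end{lem}

\begin{proof}
The space $W$ is $H^0$ of the Chevalley complex of $\fm$ with coefficients in $\cU/\cU\delta(\fm)=\cP$. Give $\g(-i)^*$ Kazhdan degree $i$ and Heisenberg degree $i-1$. The differential preserves both filtrations, and both are bounded below.

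Pass to the associated graded complex for the Heisenberg filtration, and identify $\gr\cP$ with $S(\hat\fp)$ by symmetrization. Then $a\in\fm$ acts as the constant vector field $\omega(\delta(a),\cdot)$, and the bracket of $\fm$ disappears. We obtain the tensor product of $S(\g^e)$ with a polynomial de Rham complex, graded by Kazhdan degree. Its cohomology is $S(\g^e)$, in degree $0$. Apply this to the subcomplex of Kazhdan degree at most $r$. It follows that the Heisenberg symbols of the elements of $W$ of Kazhdan degree at most $r$ span the corresponding part of $S(\g^e)$. Both claims follow.
\end{proof}

We write $\Theta(\mathbf x)$ for the element of $W$ corresponding to a supermonomial $\mathbf x$.

\section{Verma modules and Miura modules}\label{sec:modules}

In this section we define the map $\varphi$ and show that it is bijective for a generic twist of $V$. This is enough for Theorem \ref{thm:A}.

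\subsection{The two families}
Let $V\ne0$ be a finite dimensional $\cH_\fl$-module. Let $\bar\g(-1)^+$ and $\g(0)^+$ act on $V$ by zero, and induce to $\cH$. The pullback of the result along $\mu$ is the \emph{Miura module} $\cN(V)$. We place $V$ in depth $0$. As a graded space,
\[
\cN(V)\cong S(\ff)\otimes V,\qquad \ff=\bar\g(-1)^-\oplus\g(0)^-.
\]
Put $P(n)=\dim S(\ff)_n$ and $P(t)=\sum_nP(n)t^n$.

The subalgebra $W^0\oplus W^+$ preserves the top $V$ of $\cN(V)$. The \emph{parabolic Verma module} with this top is
\[
\cM(V)=W\otimes_{W^0\oplus W^+}V.
\]
Let $\varphi:\cM(V)\to\cN(V)$ be the homomorphism that is the identity on $V$, and let $\varphi_n$ be its component of depth $n$. By Lemma \ref{lem:PBW}, $\cM(V)$ is spanned by the spaces $\Theta(\mathbf x)\otimes V$, where $\mathbf x$ runs over the supermonomials in $(\g^e)^-$.

\begin{rem}\label{rem:odd}
A module $V$ exists precisely when $\fl(-1)$ is purely odd. For an even grading this holds for every $\theta$. For an arbitrary good grading it holds when $\theta$ is generic in a maximal torus of $\g^e_{\bar0}\cap\g(0)$, because $e$ is then distinguished, hence even, in $\fl_{\bar0}$.
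\end{rem}

For an even central element $\tau\in\fk$, let $V_\tau$ be the twist of $V$ by the character $(\tau,\cdot)$ of $\fk$. Both $\theta$ and $h$ are central in $\fk$. Put
\[
R=\C[u,v],\qquad \nu=u\theta+vh.
\]
Then $V_\nu$, $\cM(V_\nu)$ and $\cN(V_\nu)$ are defined over $R$, and their formation commutes with specialization of $u$ and $v$.

\subsection{The leading term}
We use the Grothendieck ring of finite dimensional $\fk$-modules in which a module is identified with its parity shift. The Adams operations are defined by
\begin{equation}\label{eq:Adams}
\sum_{r\ge1}\psi^r(E)z^r=z\frac{d}{dz}\log\sum_i[S^iE]z^i
=\Big(\sum_i(-1)^{i-1}i\,[\Lambda^iE]z^i\Big)\Big(\sum_i[S^iE]z^i\Big).
\end{equation}
The second equality follows from the exactness of the Koszul complex. The $\psi^r$ are additive, and $\dim\psi^rE=\dim E_{\bar0}+(-1)^{r-1}\dim E_{\bar1}$. For $b\ge1$ put $E_b=\g(>0)_b$. The sum of the $E_b$ is dual to $\fm^+$.

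\begin{prop}\label{prop:leading}
The vectors $\Theta(\mathbf x)\otimes w$, with $w$ in a basis of $V$, form an $R$-basis of $\cM(V_\nu)$. The map $\varphi_n$ for $V_\nu$ is given by a square matrix, and $\det\varphi_n\in R$ has degree
\begin{equation}\label{eq:degree}
\dim V\sum_{b,r\ge1}P(n-rb)\dim\psi^rE_b.
\end{equation}
Its top homogeneous component is non-zero at every $(u,v)\in\C^2$ for which $\ad\nu$ is invertible on $\fm^+$.
\end{prop}

\begin{proof}
\emph{Step 1: dimensions.} Fix $b\ge1$ and a parity. Let $a_j$ be the dimension of the part of $\g(j)_b$ of that parity. The corresponding part of $\g^e(j)$ has dimension $a_j-a_{j+2}$ for $j\ge0$, and $a_{-1}=a_1$. Hence the corresponding parts of $\g^e$ and $\ff$ both have dimension $a_0+a_1$. By duality, the part of $\g^e$ of degree $+b$ and that parity has dimension $a_0+a_{-1}$, which is the same number. We also have
\begin{equation}\label{eq:count}
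\sum_{j\ge0}(j+1)(a_j-a_{j+2})-a_0=2\sum_{j\ge1}a_j.
\end{equation}

\emph{Step 2: the differential of the Miura transform.} Here $u,v$ are complex numbers. Let $\zeta\in\hat\g^*$ equal $\chi+(\nu,\cdot)$ on $\g$ and $0$ on $\bar\g(-1)$. The functions $\delta(a)$ vanish at $\zeta$. For a basis vector $x\in(\g^e)^-(j)$, let $\sigma_x\in S(\hat\fp)$ be the Kazhdan symbol of $\Theta(x)$, and let $Z_x\in\hat\fp^-$ be its differential at $\zeta$.

The linear term of $\sigma_x$ is $x$. Its other terms contribute to $Z_x$ only in grades below $j$. Thus $x\mapsto Z_x$ extends to an injective linear map on $(\g^e)^-$. Since $\{\delta(a),\sigma_x\}$ lies in the ideal generated by $\delta(\fm)$, we get
\begin{equation}\label{eq:invariance}
\{\delta(a),Z_x\}(\zeta)=0\qquad(a\in\fm).
\end{equation}

Let $z_\nu(x)\in\ff$ be the projection of $Z_x$ along $\g(>0)^-$. Suppose that $\ad\nu$ is invertible on $\fm^+$, and that $z_\nu(x)=0$ for some $x\ne0$. Let $Z\in\g(i)^-$, with $i\ge1$, be the non-zero component of $Z_x$ of lowest grade. For $a\in\g(-i)^+$, equation \eqref{eq:invariance} reads $([\nu,a],Z)=0$. This forces $Z=0$, a contradiction. By Step 1, $z_\nu:(\g^e)^-\to\ff$ is therefore bijective.

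\emph{Step 3: symbols on $\cN(V_\nu)$.} Filter $\cN(V_\nu)$ by giving degree $0$ to $V$ and $\bar\g(-1)^-$, degree $1$ to $\g(0)^-$, and degree $2$ to $u$ and $v$. Then $\cA$ preserves the filtration, and $\g(0)^\pm$ raises it by at most $1$. An element $y\in\fk$ raises it by at most $2$, with symbol $(\nu,y)$.

Consequently, a monomial in $\cH$ of Kazhdan degree at most $j+2$ with $r$ factors in $\bar\g(-1)\oplus\g(0)^+\oplus\g(0)^-$ raises the filtration by at most $j+2-r$. For $x\in(\g^e)^-(j)$, every monomial in $\mu\Theta(x)$ has $r\ge1$. If $r=1$, the factor in question lies in $\ff$. So $\Theta(x)$ raises the filtration by at most $j+1$, and its symbol is multiplication by $z_\nu(x)$.

Give $x\in\g^e(j)$ degree $j+1$. It follows that the coefficient of a monomial $\mathbf f\otimes w'$ in $\Theta(\mathbf x)w$ is a polynomial in $u,v$ of ordinary degree at most $\frac12(\deg\mathbf x-\deg\mathbf f)$. Its component of that degree is the matrix entry of $S(z_\nu)\otimes1_V$. By Step 2, the determinant in depth $n$ is non-zero, with top component $\det\big(S(z_\nu)_n\big)^{\dim V}$. In particular, the spanning vectors of $\cM(V_\nu)$ are linearly independent.

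Finally, a generator of depth $b$ and parity $p$ occurs $\sum_{r\ge1}(-1)^{(r-1)p}P(n-rb)$ times in all in the supermonomials of depth $n$. Together with \eqref{eq:count}, this gives the degree \eqref{eq:degree}.
\end{proof}

\subsection{Filtrations}

\begin{thm}\label{thm:filtration}
There are canonical filtrations by graded submodules $\cM(V)=F^0\supset F^1\supset\cdots$ and $0=F_{-1}\subset F_0\subset\cdots\subset\cN(V)$ such that
\[
\bigcap_iF^i=0,\qquad\bigcup_iF_i=\cN(V),\qquad F^i/F^{i+1}\cong F_i/F_{i-1}.
\]
Moreover, $F^1=\ker\varphi$ and $F_0=\operatorname{im}\varphi$. In particular, $\cM(V)_n$ and $\cN(V)_n$ have the same composition factors over $W^0$.
\end{thm}

\begin{proof}
Let $M$ and $N$ be the modules $\cM(V_{u\theta})$ and $\cN(V_{u\theta})$, with scalars extended to $\C[\![u]\!]$. Since $\ad\theta$ is invertible on $\fm^+$, Proposition \ref{prop:leading} shows that $\varphi$ embeds $M$ in $N$, with cokernel of finite length in each depth. Let $F^i$ be the image of $M\cap u^iN$ in $M/uM$. Let $F_i$ be the image of $N\cap u^{-i}M$ in $N/uN$. Multiplication by $u^{-i}$ identifies
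\[
\frac{F^i}{F^{i+1}}=\frac{M\cap u^iN}{(M\cap u^{i+1}N)+(uM\cap u^iN)}
\quad\text{with}\quad
\frac{N\cap u^{-i}M}{(uN\cap u^{-i}M)+(N\cap u^{1-i}M)}=\frac{F_i}{F_{i-1}}.
\]
The remaining assertions follow from the Smith normal form of $\varphi_n$.
\end{proof}

\section{The determinant formula}\label{sec:det}

We now compute $\det\varphi_n$. The idea is to recognize it as a factor of a larger determinant, and to use Proposition \ref{prop:leading} to decide which factor it is.

\subsection{Casimir operators}
For a $\fk$-stable subspace $\fa\subset\g$, define a central element $\rho(\fa)\in\fk$ by $(\rho(\fa),x)=\frac12\str_\fa\ad x$ for $x\in\fk$. Put
\[
\rho'=\rho(\fm\oplus\g(0)^+).
\]
Let $\Omega_\fk$ be the Casimir element of $\fk$. For a finite dimensional $\fk$-module $E$, consider the operator
\begin{equation}\label{eq:operator}
\Omega_\fk\otimes1-\Omega_\fk\quad\text{on }V_{\rho'}\otimes E,
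\end{equation}
in which the second term acts diagonally. Let $D_V(E)$ be its determinant, and let $d_V(E)$ be the dimension of its generalized kernel. On short exact sequences, $D_V$ is multiplicative and $d_V$ is additive.

Suppose that $\theta$ and $h$ act on $E$ by scalars $-b<0$ and $j$. Replacing $V$ by $V_\nu$ adds the scalar $2(bu-jv)$ to \eqref{eq:operator}. Thus $D_{V_\nu}(E)$ is a polynomial in $bu-jv$ of degree $\dim V\dim E$. At $v=0$ it has order $d_V(E)$ at $u=0$. For a $\fk$-submodule $\fa\subset\g^-$ we can therefore define the non-zero rational function
\[
\cD_n(\fa)=\prod_{b,r\ge1}D_{V_\nu}(\psi^r\fa_b)^{P(n-rb)}.
\]

\subsection{The determinant}
Let $\mathbf y$ run over the supermonomials in $(\g^e)^+$ of $\theta$-degree $n$. By Step 1 above there are $P(n)$ of them. Define
\[
B_n:\cM(V_\nu)_n\longrightarrow V_\nu^{\oplus P(n)},\qquad w\mapsto(\Theta(\mathbf y)w)_{\mathbf y}.
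\]

\begin{prop}\label{prop:pairing}
We have $\det B_n\doteq\cD_n(\g^-)$.
\end{prop}

The proof is homological and is given in Appendix \ref{sec:app}.

\begin{thm}\label{thm:det}
For $\varphi:\cM(V_\nu)\to\cN(V_\nu)$ we have
\[
\det\varphi_n\doteq\cD_n\big(\g(>0)^-\big)=\prod_{b,r\ge1}D_{V_\nu}(\psi^rE_b)^{P(n-rb)}.
\]
\end{thm}

\begin{proof}
For $c\in\mathbb Q$, let $\fa^c$ be the sum of the spaces $\g(j)_b$ with $b\ge1$ and $j/b=c$. Then $\cD_n(\fa^c)$ is a rational function of $u-cv$, and $\det B_n\doteq\prod_c\cD_n(\fa^c)$. Factors with different $c$ cannot cancel, so each $\cD_n(\fa^c)$ is a polynomial.

The rule that defines $B_n$ also makes sense on $\cN(V_\nu)_n$, and $\varphi$ is the identity on the top. So $B_n$ factors through $\varphi_n$, and $\det\varphi_n$ divides $\det B_n$.

The eigenvalues of $\ad\nu$ on $\fm^+$ have the form $b(u-c'v)$ with $c'>0$. For $c\le0$, Proposition \ref{prop:leading} therefore shows that the top component of $\det\varphi_n$ is non-zero at $(u,v)=(c,1)$. Hence $\det\varphi_n$ is coprime to $\cD_n(\fa^c)$ for all $c\le0$. It follows that $\det\varphi_n$ divides $\prod_{c>0}\cD_n(\fa^c)=\cD_n(\g(>0)^-)$. Both polynomials have degree \eqref{eq:degree}, so they are proportional.
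\end{proof}

\subsection{The isomorphism criterion}
Put
\[
Z_V(t)=\sum_{b,r\ge1}d_V(\psi^rE_b)\,t^{rb}.
\]

\begin{cor}\label{cor:criterion}
The filtration of Theorem \ref{thm:filtration} satisfies
\begin{equation}\label{eq:sum}
\sum_{n}\sum_{i\ge1}\dim(F^i)_n\,t^n=\sum_n\ord_{u=0}\big(\det\varphi_n|_{v=0}\big)\,t^n=P(t)Z_V(t).
\end{equation}
The following conditions are equivalent:
\begin{enumerate}
\item $\cM(V)\cong\cN(V)$ as graded $W$-modules;
\item $\cN(V)$ is generated by $V$;
\item $Z_V(t)=0$.
\end{enumerate}
\end{cor}

\begin{proof}
The first equality in \eqref{eq:sum} follows from the Smith normal form, and the second from Theorem \ref{thm:det}. Condition (1) implies (2), which says that $\varphi$ is surjective. The graded dimensions agree, so (2) holds if and only if $\varphi$ is bijective, and then (1) holds. By \eqref{eq:sum}, bijectivity is equivalent to (3).
\end{proof}

Suppose now that $\fk$ is purely even, hence reductive. Choose a Cartan subalgebra and positive roots for $\fk$, with Weyl vector $\rho_\fk$. Let $\mathsf w(\lambda)=\prod_{\beta>0}(\lambda,\beta)/(\rho_\fk,\beta)$ be its Weyl dimension polynomial. Take $V=S\otimes L$, where $S$ is an $\cA_\fl$-module and $L$ is a simple $\fk$-module. Write $\lambda-\rho_\fk$ for the highest weight of $L_{\rho'}$.

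Let $\Phi$ be the set of roots of $\fm^+$, counted with multiplicity, and let $|\alpha|$ denote the parity of a root. For $\Psi\subset\Phi$ put
\[
Z_\Psi(t)=\sum_{\substack{\alpha\in\Psi,\ r\ge1\\ 2(\lambda,\alpha)=r(\alpha,\alpha)}}(-1)^{(r-1)|\alpha|}\,\mathsf w(\lambda-r\alpha)\,t^{r\alpha(\theta)}.
\]

\begin{cor}\label{cor:roots}
In this situation $Z_V=\dim S\cdot Z_\Phi$, and
\[
\det\varphi_n\doteq\prod_{\alpha\in\Phi}\prod_{r\ge1}
\Big((\lambda,\alpha)+\alpha(\nu)-\frac r2(\alpha,\alpha)\Big)^{(-1)^{(r-1)|\alpha|}\dim S\cdot\mathsf w(\lambda-r\alpha)\,P(n-r\alpha(\theta))}.
\]
Moreover, if $Z_\Psi=0$, then $(\lambda,\alpha)\ne0$ for every isotropic $\alpha\in\Psi$.
\end{cor}

\begin{proof}
The character of $\psi^rE_b$ is $\sum(-1)^{(r-1)|\alpha|}e^{-r\alpha}$, summed over the $\alpha\in\Phi$ with $\alpha(\theta)=b$. By Brauer's formula, $L_{\rho'}\otimes\psi^rE_b$ is the same signed sum of the Weyl characters with parameters $\lambda-r\alpha$. Such a Weyl character has virtual dimension $\mathsf w(\lambda-r\alpha)$. The operator \eqref{eq:operator} acts on it by
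\[
(\lambda,\lambda)-(\lambda-r\alpha,\lambda-r\alpha)=2r(\lambda,\alpha)-r^2(\alpha,\alpha).
\]
This gives the first two claims.

For the last claim, note that the non-isotropic roots contribute finitely many terms to $Z_\Psi$. Let $n$ be large and divisible by every $2\alpha(\theta)$. The coefficient of $t^n$ is then $-\sum\mathsf w\big(\lambda-\frac n{\alpha(\theta)}\alpha\big)$, summed over the isotropic $\alpha\in\Psi$ orthogonal to $\lambda$. This is a polynomial in $n$. If the sum is not empty, its constant term is non-zero, because $\mathsf w(\lambda)=\dim L>0$.
\end{proof}

\section{Finite $W$-superalgebras of type A}\label{sec:A}

In this section we translate Corollary \ref{cor:criterion} into the language of tableaux, following the conventions of \cite{LP26}.

\subsection{Standard modules}
Let $\pi$ be a pyramid with $M$ even and $N$ odd boxes, the parity being constant along rows. Index the matrix units of $\g=\gl_{M|N}$ by boxes, and let $s_x=\pm1$ be the parity of the box $x$. We use the supertrace form, so that $(\varepsilon_x,\varepsilon_y)=s_x\delta_{xy}$. The element $e$ is the sum of the $e_{xy}$ with $x$ immediately to the left of $y$, and $e_{xy}$ has grade $2(\col y-\col x)$. Then $W=W(\pi)$ and $\cA=\C$.

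Divide the rows into groups of consecutive rows, each group of a single parity. Call these groups \emph{bands} and number them from the top. Let $\theta$ be the diagonal matrix whose entry at $x$ is minus the number of the band of $x$. A \emph{segment} is a non-empty intersection of a band with a column. The algebra $\fk$ is purely even, with one general linear summand for each segment. The set $\Phi$ consists of the roots $\varepsilon_x-\varepsilon_y$ such that $x$ lies in a higher band than $y$ and strictly to its right.

Let $\bA=(a_x)$ be a $\pi$-tableau such that $s_x(a_x-a_y)\in\Z_{>0}$ whenever $x$ lies above $y$ in the same segment. Define $\lambda$ by
\[
(\lambda,\varepsilon_x)=a_x+\tfrac12(M-N-1).
\]
Let $V$ be the simple $\fk$-module of highest weight $\lambda-\rho_\fk-\rho'$, and put $\Delta(\bA)=\cM(V)$.

To compare conventions, list the boxes down the columns, starting from the rightmost column. Then $\rho_\fk+\rho'$ is the Weyl vector of this order. So $s_xe_{xx}$ acts on the highest vector of $V$ by
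\[
a_x+\sum_{y\text{ before }x}s_y+\tfrac12(s_x-1).
\]
This is the normalization of \cite[\S3.3, \S5.2]{LP26}. Hence $\cN(V)$ is the tensor product of the parabolic Verma modules attached to the columns of $\bA$.

If every band is a single row, there is no condition on $\bA$. In that case $\Delta(\bA)$ is a quotient of the Verma module $\cM(\bA)$. The two are equal, by Proposition \ref{prop:leading} and the basis in \cite[Thm.~5.1]{LP26}. The Gelfand--Tsetlin subalgebra lies in $W^0$, so Theorem \ref{thm:filtration} implies \eqref{eq:LP}. For general bands, $\Delta(\bA)$ is a standard module in the sense of \cite{CW26}.

\subsection{Tensor product decompositions}
Cut $\pi$ vertically into pyramids $\pi^1,\dots,\pi^q$, and let $\bA^1,\dots,\bA^q$ be the corresponding parts of $\bA$. Through the parabolic induction of \cite[\S3.4]{LP26}, the space $\Delta(\bA^1)\boxtimes\cdots\boxtimes\Delta(\bA^q)$ is a $W(\pi)$-module. Below we identify a segment with its set of entries.

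\begin{thm}\label{thm:typeA}
We have $\Delta(\bA)\cong\Delta(\bA^1)\boxtimes\cdots\boxtimes\Delta(\bA^q)$ if and only if the following hold for all segments $C$ in $\pi^i$ and $C'$ in $\pi^{i'}$ such that $i>i'$ and $C$ lies in a higher band than $C'$:
\begin{enumerate}
\item if $C$ and $C'$ have opposite parities, then $C\cap C'=\emptyset$;
\item if both have parity $s$, then $s(a-a')\notin\Z_{>0}$ for all $a\in C\setminus C'$ and $a'\in C'\setminus C$.
\end{enumerate}
\end{thm}

\begin{proof}
The Miura transform is the iterated parabolic induction. So $\varphi$ factors as
\[
\Delta(\bA)\xrightarrow{\ \varphi'\ }\Delta(\bA^1)\boxtimes\cdots\boxtimes\Delta(\bA^q)\xrightarrow{\ \varphi^1\otimes\cdots\otimes\varphi^q\ }\cN(V),
\]
and the same holds after twisting by $u\theta$. The element $\theta$ lies in $W(\pi)$, so any isomorphism between the first two modules is graded. As in Corollary \ref{cor:criterion}, one exists if and only if $\varphi'$ is bijective.

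Let $\Psi\subset\Phi$ consist of the roots whose two boxes lie in different parts $\pi^i$. Both $P(t)$ and $\mathsf w$ are products over the parts. By \eqref{eq:sum} applied to each $\pi^i$, the orders at $u=0$ of the determinants of $\varphi^1\otimes\cdots\otimes\varphi^q$ have generating series $P(t)Z_{\Phi\setminus\Psi}(t)$. Those of $\varphi'$ therefore have generating series $P(t)Z_\Psi(t)$. It remains to decide when $Z_\Psi=0$.

The odd roots are isotropic. By Corollary \ref{cor:roots}, condition (1) is necessary. If it holds, the odd roots contribute nothing to $Z_\Psi$. Assume (1) from now on.

Consider an even root $\alpha=\varepsilon_x-\varepsilon_y\in\Psi$, with entries $a=a_x\in C$ and $a'=a_y\in C'$. It contributes only if $r=s(a-a')$ is a positive integer. Then $\lambda-r\alpha$ is obtained by exchanging $a$ and $a'$. The polynomial $\mathsf w$ is proportional to the product of the Vandermonde determinants of the segments. So $\mathsf w(\lambda-r\alpha)\ne0$ exactly when $a\notin C'$ and $a'\notin C$. Thus (2) implies $Z_\Psi=0$.

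Suppose that (2) fails, and consider any non-zero term of $Z_\Psi$ of least degree in $t$. The sign of $\mathsf w(\lambda-r\alpha)$ is $(-1)^{k+k'}$, where $k$ and $k'$ count the entries of $C$ and of $C'$ strictly between $a$ and $a'$. If such an entry belonged to only one of $C$ and $C'$, it would give a non-zero term with smaller $r$. Hence $k=k'$. All non-zero terms of least degree are therefore positive, and $Z_\Psi\ne0$.
\end{proof}

Theorem \ref{thm:C} is the case in which the bands are the rows and the $\pi^i$ are the columns.

\begin{eg}
Let $\pi$ be an even $2\times2$ square, with top row $(a_1,a_2)$ and bottom row $(b_1,b_2)$. The Miura module is $\C[f_1,f_2]$, and the two lowering generators can be chosen to act by
\[
f_1+f_2\qquad\text{and}\qquad a_2f_1+(b_1+1)f_2+f_1f_2(\partial_1-\partial_2).
\]
These operators commute. Modulo $f_1+f_2$, the second sends $f_1^{r-1}$ to $(a_2-b_1-r)f_1^r$. Hence $\det\varphi_n\doteq\prod_{r=1}^n(a_2-b_1-r)^{n-r+1}$, in agreement with Corollary \ref{cor:roots}. For the rows $(1,1)$ and $(0,0)$, no representative of $\bA$ turns \eqref{eq:LP} into an isomorphism.
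\end{eg}

\begin{eg}
Let the even rows of $\pi$ lie above the odd rows, and take two bands. Then $\cN(V)$ is a tensor product of Kac modules. It is generated by $V$ if and only if no entry of an even box equals the entry of an odd box strictly to its left.
\end{eg}

\appendix
\section{Proof of Proposition \ref{prop:pairing}}\label{sec:app}

We realize $B_n$ as the map induced in BRST cohomology by the canonical map from an induced module to a coinduced module. All modules in this appendix are defined over $R$, and we write $D=D_{V_\nu}$.

\subsection{Induced and coinduced modules}
Let $X$ be a $\cP_\fl$-module, free of finite rank over $R$. Let $Y(X)$ be the $\cU_\fl$-module of those elements of $\Hom_{\cP_\fl}(\cU_\fl,X)$ that are killed by a power of $\delta(\fm^0)$. Since $\cU_\fl=\cP_\fl\otimes\rU(\delta(\fm^0))$, the $\fm^0$-module $Y(X)$ is the tensor product of $X$ with the graded dual of $\rU(\fm^0)$.

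Let $T$ be the functor of $\fm^0$-invariants. Evaluation at $1$ and the tensor identity give
\begin{equation}\label{eq:Y}
TY(X)=X,\qquad H^{>0}(\fm^0,Y(X))=0,\qquad Y(X)\otimes E\cong Y(X\otimes E)
\end{equation}
for every finite dimensional $\fl$-module $E$.

From now on, take $X=V_{\nu+2\rho(\fm^-)}$ with $\fl(>0)$ acting by zero, and put $Y=Y(X)$. Let
\[
I=\rU(\g)\otimes_{\rU(\fl+\g^+)}Y,\qquad J=\text{the graded part of }\Hom_{\rU(\fl+\g^-)}(\rU(\g),Y).
\]
Here $\g^+$, respectively $\g^-$, acts on $Y$ by zero. Let $f:I\to J$ be the $\g$-homomorphism that is the identity on $Y$. It commutes with $\cA_\fl$.

Put $\tilde P(n)=\dim S(\g^-)_n$. Both $I_n$ and $J_n$ have the form $Y\otimes E$ with $\dim E=\tilde P(n)$. So we may define
\[
\gamma_n=\det(f:TI_n\to TJ_n)\in R.
\]
Let $E$ be any finite dimensional nilpotent $\fm^0$-module. A composition series of $E$, together with \eqref{eq:Y}, shows that
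\begin{equation}\label{eq:power}
\det\big(f:T(E\otimes I_n)\to T(E\otimes J_n)\big)\doteq\gamma_n^{\dim E}.
\end{equation}

\subsection{Kostant's Laplacian}
We use the following identity from \cite{Ko61}; see \cite{Co14} for superalgebras. Let $M$ be a $\g$-module. On $\Lambda\g^-\otimes M$ we have the boundary operator $\partial$ of $\g^-$-homology. Identifying $\g^-$ with $(\g^+)^*$, we also have the coboundary operator $d$ of $\g^+$-cohomology. Both commute with $\fl$, and with a suitable normalization
\begin{equation}\label{eq:Kostant}
\square:=d\partial+\partial d=\Omega_\g-\big(\Omega_\fl+2\rho(\g^+)\big).
\end{equation}
Here the Casimir element $\Omega_\g$ acts on $M$, and the other terms act diagonally. This is an identity in $\operatorname{End}(\Lambda^i\g^-)\otimes\rU(\g)$ for each $i$, so $M$ may be arbitrary.

\begin{lem}\label{lem:gamma}
We have $\gamma_n\doteq\prod_{b,r\ge1}D(\psi^r\g_b)^{\tilde P(n-rb)}$.
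\end{lem}

\begin{proof}
Clearly $\gamma_0=1$. Fix $n>0$, and assume inductively that $\gamma_0,\dots,\gamma_{n-1}$ are non-zero. Put
\[
K_i=T(\Lambda^i\g^-\otimes I)_n,\qquad K'_i=T(\Lambda^i\g^-\otimes J)_n.
\]
By \eqref{eq:Y}, the complexes $(K,\partial)$ and $(K',d)$ are tensor products of $X$ with exact Koszul complexes. So they are split exact.

We first compute $\det(\square|K_i)$. The element $\Omega_\g$ acts on $I=\rU(\g^-)\otimes Y$ as $\Omega_\fl+2\rho(\g^+)$ acts on $Y$. If $\fl(>0)$ kills a module $X'$, then $\Omega_\fl$ acts on $TY(X')=X'$ as $\Omega_\fk+2\rho(\fm^0)$. Furthermore,
\[
2\rho(\fm^-)+\rho(\fm^0)+\rho(\g^+)=\rho',
\]
because $\g(>0)^+$ is dual to $\fm^-$. Filter $E=(\Lambda^i\g^-\otimes\rU(\g^-))_n$ by the eigenvalues of $h$. Then $\square$ is triangular on $K_i=X\otimes E$, and its diagonal part is the operator \eqref{eq:operator} for $V_\nu$. Hence
\begin{equation}\label{eq:box}
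\det(\square|K_i)=D\big((\Lambda^i\g^-\otimes S\g^-)_n\big)\ne0.
\end{equation}

Put $L_i=\ker(\partial|K_i)$ and $L'_i=K'_i/\ker d$. We have exact sequences of free $R$-modules
\[
0\to L_i\to K_i\xrightarrow{\partial}L_{i-1}\to0,\qquad
0\to L'_{i-1}\xrightarrow{d}K'_i\to L'_i\to0.
\]
So $L_i$ and $L'_i$ have the same rank. Let $g_i$ be the determinant of the map $L_i\to L'_i$ induced by $f$, and put $q_i=\det(\square|L_i)$. Then $\det(\square|K_i)=q_iq_{i-1}$.

Consider the map $L_i\oplus L_{i-1}\to K_i$ given by $(x,y)\mapsto x+dy$. Its determinant is $q_{i-1}$, since $\partial d=\square$ on $L_{i-1}$. Its composite with $f$ is block triangular for the second exact sequence, since $f$ commutes with $d$. Therefore
\[
q_{i-1}\det(f|K_i)\doteq g_ig_{i-1}.
\]
For $i\ge1$ the left side is non-zero, by \eqref{eq:power}, \eqref{eq:box} and the inductive hypothesis. So every $g_i$ is non-zero, and in particular $\gamma_n\doteq g_0\ne0$. Taking the alternating product gives
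\[
\prod_i\det(f|K_i)^{(-1)^i}\doteq\prod_iq_i^{(-1)^i}
=\prod_i\det(\square|K_i)^{(-1)^{i-1}i}
=\prod_{rb=n}D(\psi^r\g_b).
\]
The last equality uses \eqref{eq:box} and \eqref{eq:Adams}. By \eqref{eq:power}, the left side is $\prod_k\gamma_{n-k}^{c_k}$, where $\sum_kc_kt^k$ is the inverse of $\sum_k\tilde P(k)t^k$. Inverting these relations proves the lemma.
\end{proof}

\subsection{The BRST complex}
Let $\Cl$ be the algebra of operators on $\Lambda\fm^*$ generated by the multiplications $\xi\in\fm^*$ and the contractions $\iota_a$, $a\in\fm$. For a $\cU$-module $M$, the Chevalley differential on $M\otimes\Lambda\fm^*$ is given by an element
\[
Q=\sum_a\pm\,\delta(a)\xi^a+(\text{cubic terms in }\Cl)\ \in\ \cU\otimes\Cl.
\]
Identify $\fm$ with $\g/\fp$. Then $\fp$ acts on $\Lambda\fm^*$ by quadratic elements of $\Cl$. The diagonal action gives a homomorphism $\cP\to\cU\otimes\Cl$, written $w\mapsto\hat w$. The next lemma is known for Lie algebras; compare \cite[\S2]{BGK08}.

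\begin{lem}\label{lem:cocycle}
We have $Q^2=0$ and $[Q,\hat w]=0$ for all $w\in W$.
\end{lem}

\begin{proof}
It suffices to check both identities on $M\otimes\Lambda\fm^*$ for all $M$, because this module is faithful for $M=\cU$. The first is then clear.

The relative Koszul complex $G_\bullet=\rU(\g)\otimes_{\rU(\fp)}\Lambda^\bullet(\g/\fp)$ is a complex of $\g$-modules. Its restriction to $\fm$ is the standard resolution of the trivial module. So $\Hom_\C(G_\bullet,M)$ is a complex of $\cU$-modules, and its $\fm$-invariants form the Chevalley complex. The algebra $W$ preserves the $\fm$-invariants of any $\cU$-module, so it acts on this complex by chain maps. The restriction map $\Hom_\C(G_\bullet,M)\to\Hom_\C(\Lambda^\bullet(\g/\fp),M)$ is $\cP$-linear. Hence $w$ acts as $\hat w$.
\end{proof}

Let $\cF$ be the Fock module of $\Cl$ whose vacuum is killed by $\iota_a$ for $a\in\fm^0\oplus\fm^+$ and by $(\fm^-)^*$. We place the vacuum in depth $0$ and cohomological degree $0$. Thus
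\[
\cF=\Lambda(\fm^0)^*\otimes\cF',\qquad\cF'=\Lambda(\fm^+)^*\otimes\Lambda\fm^-.
\]
Let $\cS=S(\bar\g(-1)^-)$ be the Fock module for $\bar\g(-1)^+\oplus\bar\g(-1)^-$. For $M=I$ or $J$, the space $\cS\otimes M$ is a $\cU$-module. By Lemma \ref{lem:cocycle},
\[
C(M)=\cS\otimes M\otimes\cF
\]
is a complex of graded $W$-modules with differential $Q$. It lives in non-negative depths.

\begin{lem}\label{lem:cohomology}
The cohomology of $C(I)$ and of $C(J)$ is free over $R$ and concentrated in degree $0$. The determinant of the map $H^0C(I)_n\to H^0C(J)_n$ induced by $f$ is $\det B_n$, up to a non-zero constant.
\end{lem}

\begin{proof}
\emph{The top.} In depth $0$ both complexes are the Chevalley complex of $\fm^0$ with coefficients in $Y$. Its cohomology is $TY=X$. An element $y\in\fp^0$ acts on the vacuum of $\cF$ by minus its supertrace on $(\g/\fp)^-$. This is the character $-2\rho(\fm^-)$. So evaluation at $1$ is a $\cP_\fl$-linear map from the $0$-cochains of depth $0$ to $X_{-2\rho(\fm^-)}=V_\nu$, and it is bijective on cocycles.

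Every $w\in W^0$ is congruent modulo $\cP\hat\fp^+$ to an element of $\cP_\fl$. It acts through that element on the top of any graded $\cP$-module. Thus $H^0C(M)_0$ is $V_\nu$, with the same action of $W^0$ as on the top of $\cN(V_\nu)$. In particular, we obtain a homomorphism $\cM(V_\nu)\to H^0C(I)$.

\emph{Filtrations.} We use the Heisenberg filtration. Let $Y_{\le i}$ consist of the maps that vanish on $(\cU_\fl)_{\le-i-1}$. This is an exhaustive filtration of the $\cU_\fl$-module $Y$, with $Y_{\le-1}=0$. Since $\fl(-1)$ is odd by Remark \ref{rem:odd}, $\gr Y$ is the tensor product of $X$ with the graded dual of $S(\delta(\fm^0))$.

Give $I$ and $J$ the induced and coinduced filtrations, and put $\cS$ in degree $0$. For $a\in\g(j)$, give $\iota_a$ degree $j+1$ and $\xi^a$ degree $-j-1$. The resulting filtration of $C(M)$ is exhaustive, and it is bounded below in each depth. The cubic part of $Q$ has degree $-1$. So $Q$ has degree $0$, with symbol $\sum\pm\delta(a)\xi^a$. For $y\in\fp(j)$, the part of $\hat y$ lying in $\Cl$ has degree at most $j$. So the symbol of $\widehat{\Theta(x)}$ is $x$.

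\emph{The associated graded complex.} The pairing $\omega$ between $\hat\g^+$ and $\hat\g^-$ has kernels $(\g^e)^\pm$. Let $\mathsf F$ be the Fock module for its non-degenerate part. Then
\[
\gr(\cS\otimes I)=S((\g^e)^-)\otimes\mathsf F\otimes\gr Y,\qquad
\gr(\cS\otimes J)=S((\g^e)^+)^*\otimes\mathsf F\otimes\gr Y,
\]
where the dual is graded. Since $\delta(\fm)$ is Lagrangian, $\mathsf F\cong S(\delta(\fm^-))\otimes S((\fm^+)^*)$. Here $\delta(\fm^-)$ acts by multiplication and $\delta(\fm^+)$ by differentiation.

The differential on $\gr C(M)$ is thus the sum of a Koszul differential for $\fm^-$ and de Rham differentials for $\fm^+$ and $\fm^0$. Its cohomology lies in degree $0$. It equals $S((\g^e)^-)\otimes V_\nu$ for $I$, and $S((\g^e)^+)^*\otimes V_\nu$ for $J$. Consequently the cohomology of $C(M)$ lies in degree $0$, and these modules are its associated graded modules.

The symbol of $\Theta(x)$ is $x$. So $\cM(V_\nu)\to H^0C(I)$ is bijective, and so is the map $H^0C(J)_n\to V_\nu^{\oplus P(n)}$ given by $w\mapsto(\Theta(\mathbf y)w)_{\mathbf y}$. The composite of these two maps with $f$ is $B_n$.
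\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Proposition \ref{prop:pairing}]
Filter $C(M)_n$ by the cohomological degree of the factor $\cF'$. This is the Hochschild--Serre filtration for the subalgebra $\fm^0$, and it is finite. The associated graded complex is the Chevalley complex of $\fm^0$ with coefficients in $(\cS\otimes M\otimes\cF')_n$. The algebra $\fm^0$ acts trivially on $\cS$ and nilpotently on each finite dimensional space $\cF'_k$. By \eqref{eq:Y}, this complex has no higher cohomology. Hence the inclusion of the relative subcomplex
\[
T(\cS\otimes M\otimes\cF')_n\subset C(M)_n
\]
is a quasi-isomorphism.

The relative subcomplex is a bounded complex of free $R$-modules of finite rank. Its cohomology is free and lies in degree $0$, by Lemma \ref{lem:cohomology}. So the determinant of $f$ on cohomology is the alternating product of its determinants on the terms. By \eqref{eq:power},
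\[
\det B_n\doteq\prod_k\gamma_{n-k}^{\,\epsilon_k},
\]
where $\epsilon_k$ is the Euler characteristic of $(\cS\otimes\cF')_k$.

Finally, $\g^-=\fm^-\oplus\g(0)^-\oplus\g(>0)^-$, and $\g(>0)^-\cong(\fm^+)^*$. It follows that
\[
\Big(\sum_k\epsilon_kt^k\Big)\Big(\sum_k\tilde P(k)t^k\Big)=P(t).
\]
Lemma \ref{lem:gamma} now gives $\det B_n\doteq\cD_n(\g^-)$.
\end{proof}

\end{document}
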